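\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hp}{H}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[Period and index by reduction at one prime]{Period and index of genus one curves\\ by reduction at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Sharif's theorem that an elliptic curve over a number field has a principal homogeneous space of period $n$ and index $n\ell$ whenever $\ell \mid n$. The index is bounded below by reducing a rational divisor modulo a prime and adding up its points.
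\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $X$ be a smooth projective curve of genus one over a number field $K$, and let $\Xbar$ be its base change to an algebraic closure $\Kb$. The group $G = \Gal(\Kb/K)$ acts on the divisors of $\Xbar$ and on their classes. The degrees of the invariant divisors are the multiples of a positive integer $I(X)$, the \emph{index}. The degrees of the invariant classes are the multiples of a positive integer $P(X)$, the \emph{period}. One always has $P(X) \mid I(X) \mid P(X)^2$; see Lichtenbaum~\cite{lichtenbaum1969}. Sharif showed that there is no other constraint, even if the Jacobian is fixed in advance:

\begin{theorem}\label{thm:main}
  Let $E$ be an elliptic curve over a number field $K$, let $n \geq 1$, and let $\ell$ be a positive divisor of $n$. Then some genus one curve $X$ over $K$ with Jacobian $E$ has $P(X) = n$ and $I(X) = n\ell$.
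\end{theorem}

The main theorem of~\cite{sharif2008} is this statement under the hypothesis that $\mu_n \subset K$ or that $E$ has a Galois-stable cyclic subgroup of order $n$, with $2n$ in place of $n$ when $n$ is even and $4 \nmid \ell$. The hypothesis was removed in~\cite{sharif2012}.\footnote{I have not been able to consult~\cite{sharif2012} itself, and take its statement from~\cite[Theorem~9]{clark-lacy}. The comparisons of method below are with~\cite{sharif2008} and~\cite{clark-sharif}.} The purpose of this note is to give a simpler proof, which also needs no such hypothesis.

Earlier constructions are due to Lang and Tate~\cite{lang-tate1958}, Cassels~\cite{cassels1963}, Stein~\cite{stein2002} and Clark~\cite{clark2005}, \cite{clark2006}. Clark and Sharif~\cite{clark-sharif} treated the case $\ell = n$, and also every $\ell$ when enough torsion is rational. The arguments of~\cite{sharif2008} and~\cite{clark-sharif}, like the recent work of Shang and Niu~\cite{shang-niu}, rest on O'Neil's quadratic obstruction map~\cite{oneil2002}. One compares this map with a Hilbert symbol by means of theta groups, evaluates the symbol on a class built from a pair of primes, and accounts for $E(K)$ with the Tate pairing. The comparison requires extra care for even $n$.

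The proof below uses no theta groups, Hilbert symbols or pairings. It selects one prime instead of two, and it treats all $n$ at once. It rests on Proposition~\ref{prop:lower}: if $X$ is the twist of $E$ by a cocycle with values in $E[n]$, then $I(X)$ is divisible by the order of the image of the decomposition group at a suitable prime. We pair this with an upper bound coming from reciprocity, and apply the two bounds twice. The first application replaces the symbol computation in~\cite[\S 4.3]{sharif2008}, which is where the hypothesis on $E[n]$ entered. The second gives the theorem.

Several ingredients are borrowed. Corestricting the Kummer class of a principal prime, chosen so that $E(K)$ becomes locally divisible, is the method of~\cite{sharif2008} and~\cite{clark-sharif}. The upper bound adapts the proof that period equals index for curves with points at all places but one (Olson~\cite[Theorem~15]{olson1970}, Clark~\cite[Proposition~6]{clark2006}). The contribution of inertia to the lower bound goes back to Lang and Tate~\cite[p.~676]{lang-tate1958}; see also~\cite{clark2010} for the use of reduction in the local problem. What I have not seen elsewhere is the elementary treatment of the contribution of Frobenius, and the double use of the bounds.

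\section{Preliminary Results}
\label{sec:preliminary}

\subsection{Notation and standard facts}

Fix $K$, $E$, $n$ and $\ell$ as in Theorem~\ref{thm:main}. Let $\Sigma$ be a finite set of places of $K$ containing the archimedean places, the divisors of $n$, and the places of bad reduction. Extend each place $w$ of $K$ to $\Kb$. Write $G_w \subset G$ for the decomposition group and, if $w$ is finite, $\sI_w$ for the inertia group. Put
\[
L = K\bigl(\mu_n,\ \{x \in E(\Kb) : n^2x \in E(K)\}\bigr), \qquad G_L = \Gal(\Kb/L).
\]
The extension $L/K$ is Galois, and it is finite because $E(K)/n^2E(K)$ is finite \cite[VIII.1.1]{silverman}. Note that $E[n] \subset E(L)$.

We will use the following classical results.
\begin{itemize}
  \item[F1.] Let $w \notin \Sigma$ have residue field $k$. Reduction $x \mapsto \tilde{x}$ is a $G_w$-equivariant homomorphism $E(\Kb) \to \tilde{E}(\bar{k})$ which is injective on $E[n^2]$. In particular, $\sI_w$ acts trivially on $E[n]$ \cite[VII.2--4]{silverman}.
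  \item[F2.] If $w \notin \Sigma$ and $M/K_w$ is finite, a class in $\Hp^1(M,E)$ which is trivial on inertia is zero \cite[I.3.8]{milne}. (This is Lang's theorem combined with Hensel's lemma.)
  \item[F3.] For a smooth projective geometrically integral curve $X$ over a field $M$ of characteristic zero, there is an exact sequence
  \[
  0 \to \Pic X \to \Hp^0(M, \Pic \Xbar) \to \Br M,
  \]
  compatible with extension of $M$. The last map is zero if $X(M) \neq \emptyset$ \cite[\S 8.1, Proposition~4]{blr}.
  \item[F4.] The sequence $0 \to \Br K \to \bigoplus_w \Br K_w \to \Q/\Z$ is exact, and each $\Br K_w$ injects into $\Q/\Z$ \cite[8.1.17]{nsw}. Hence a class in $\Br K$ which vanishes at all places except possibly one is zero.
\end{itemize}

\subsection{Twists}

Let $\xi \in \Hp^1(K,E[n])$; we use the same letter for a cocycle representing it. On any subgroup of $G$ acting trivially on $E[n]$, the cocycle is a homomorphism which depends only on the class. The image of $\xi$ in $\Hp^1(K,E)$ defines a genus one curve $X_\xi$ with Jacobian $E$ \cite[X.3]{silverman}. Over $\Kb$ we identify $X_\xi$ with $E$, so that the Galois action on $X_\xi(\Kb)$ becomes
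\[
\sigma * x = \sigma x + \xi(\sigma).
\]
The class of a divisor $D = \sum a_i (x_i)$ is determined by its degree $d = \sum a_i$ and its sum $s = \sum a_i x_i \in E(\Kb)$, and determines them \cite[III.3.5]{silverman}. So the class of $D$ is invariant for the twisted action if and only if
\begin{equation}\label{eq:invariant}
  \sigma s + d\,\xi(\sigma) = s \quad \text{for all } \sigma \in G.
\end{equation}
This holds for $D = n(O)$, and therefore $P(X_\xi) \mid n$.

\subsection{A lower bound}

\begin{proposition}\label{prop:lower}
  Let $\xi \in \Hp^1(K,E[n])$, let $v \notin \Sigma$ split completely in $L$, and let $H$ be the subgroup $\xi(G_v)$ of $E[n]$. Then the exponent of $H$ divides $P(X_\xi)$, and the order of $H$ divides $I(X_\xi)$.
\end{proposition}

\begin{proof}
  By hypothesis $G_v \subset G_L$. Let $D$ be a divisor with invariant class, of degree $d$ and sum $s$. Multiplying~\eqref{eq:invariant} by $n$ shows that $ns \in E(K)$, so $s \in E(L)$. Thus $G_v$ fixes $s$, and~\eqref{eq:invariant} gives $dH = 0$. This is the first claim.

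  Now suppose that $D$ itself is invariant. We must show that $\#H \mid d$. Let $N = \xi(\sI_v)$ and $e = \#N$. Since $v \nmid n$, the group $N$ is a quotient of tame inertia. Hence it is cyclic, and $e \mid n$. Let $\phi \in G_v$ be a Frobenius element, so that $\xi(\phi)$ generates $H/N$.

  Reduce the points of $D$ modulo $v$, and identify $E[n]$ with its reduction. We obtain a divisor $\tilde{D}$ which is invariant under $y \mapsto \sigma y + \xi(\sigma)$ for all $\sigma \in G_v$. Inertia acts trivially on $\tilde{E}(\bar{k})$, so $\tilde{D}$ is invariant under translation by $N$. We may therefore write
  \[
  \tilde{D} = \sum_j b_j \sum_{R \in N} (y_j + R),
  \]
  with nonzero integers $b_j$ and points $y_j$ distinct modulo $N$. Put $m = \sum b_j$ and $t = \sum b_j y_j \in \tilde{E}(\bar{k})$. Comparing degrees and sums, and using $nN = 0$, we get
  \[
  d = em, \qquad n\tilde{s} = ne\,t.
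  \]
  Thus $n^2t$ is the reduction of $z = (n/e)\,ns \in E(K)$. The $n^4$ solutions of $n^2x = z$ lie in $E(L)$ and have distinct reductions by F1. These reductions are all the solutions of $n^2y = \tilde{z}$, so $t$ is among them. It follows that $\phi t = t$.

  Finally, the map $y \mapsto \phi y + \xi(\phi)$ permutes the cosets $y_j + N$ and preserves their multiplicities $b_j$. Adding up the cosets in $\tilde{E}(\bar{k})/N$ gives
  \[
  \phi t + m\,\xi(\phi) \equiv t \pmod{N}.
  \]
  Hence $m\,\xi(\phi) \in N$, that is, $[H:N] \mid m$. So $\#H$ divides $em = d$.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
  Let $\xi \in \Hp^1(K,E[n])$ and let $v$ be a place of $K$. Suppose that the class $\xi$ is trivial on $G_w$ for $w \in \Sigma$, and that $\ell\xi$ is trivial on $\sI_w$ for $w \notin \Sigma \cup \{v\}$. Then $I(X_\xi) \mid n\ell$.
\end{proposition}

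\begin{proof}
  We first show that for each $w \neq v$, the curve $X_\xi$ has a point over an extension $M/K_w$ of degree dividing $\ell$. For $w \in \Sigma$, take $M = K_w$. Otherwise, let $M$ be obtained by adjoining an $\ell$th root of a uniformizer. As $w \nmid \ell$, every homomorphism $\sI_w \to E[\ell]$ factors through the unique cyclic quotient of $\sI_w$ of order $\ell$, and so vanishes on the inertia group of $M$. This applies to $\xi$, and F2 gives $X_\xi(M) \neq \emptyset$.

  Let $\alpha \in \Br K$ be the image of the invariant class of $n(O)$ under the map of F3. For $w \neq v$, the class $\alpha_w \in \Br K_w$ is split by $M$, so $\ell\alpha_w = 0$. By F4, $\ell\alpha = 0$. By F3, the class of $n\ell(O)$ then contains a rational divisor.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

\subsection{Choosing a prime}

\begin{lemma}\label{lem:prime}
  There exist a place $v \notin \Sigma$ which splits completely in $L$, and elements $\pi, u \in L^\times$, with the following properties. Here $\fp$ is the prime of $L$ given by the chosen extension of $v$ to $\Kb$.
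  \begin{itemize}
    \item[A1.] The element $\pi$ generates $\fp$.
    \item[A2.] Both $\pi$ and $u$ are $n$th powers in every completion of $L$ above $\Sigma$.
    \item[A3.] The element $u$ is a primitive root modulo $\fp$, and is an $n$th power in every other completion of $L$ above $v$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $\fm$ be a modulus of $L$ supported above $\Sigma$, so large that any element congruent to $1$ modulo $\fm$ is an $n$th power at all places above $\Sigma$. Infinitely many places of $K$ split completely in any given finite extension. Choose $v \notin \Sigma$ which splits completely in the ray class field of $L$ modulo $\fm$. Then $\fp$ is trivial in the ray class group, so it has a generator $\pi \equiv 1 \pmod{\fm}$. The conditions on $u$ are nonempty open conditions at finitely many places, and can be met by weak approximation.
\end{proof}

\subsection{Construction of two classes}

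Fix an isomorphism $\mu_n \cong \Z/n\Z$. For $a \in L^\times$, let $\chi_a \colon G_L \to \Z/n\Z$ be the Kummer character $\sigma \mapsto \sigma(a^{1/n})/a^{1/n}$. For $R \in E[n]$, the homomorphism $\chi_a R$ is an element of $\Hp^1(L,E[n])$. Choose $S, T \in E[n]$ of orders $n$ and $\ell$ respectively, with $\langle S\rangle \cap \langle T\rangle = 0$. Corestricting from $L$ to $K$, define
\[
\xi = \cores(\chi_\pi S), \qquad \eta = \cores(\chi_u T) \qquad \text{in } \Hp^1(K,E[n]).
\]
Since $\ell T = 0$, we have $\ell\eta = 0$.

\begin{lemma}\label{lem:local}
  These classes have the following local behavior.
  \begin{enumerate}
    \item For $w \in \Sigma$, both $\xi$ and $\eta$ are trivial on $G_w$.
    \item For $w \notin \Sigma \cup \{v\}$, the class $\xi$ is trivial on $\sI_w$.
    \item We have $\xi(\sI_v) = \langle S\rangle$, $\eta(\sI_v) = 0$ and $\eta(G_v) = \langle T\rangle$.
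  \end{enumerate}
\end{lemma}

\begin{proof}
  For a closed subgroup $U$ of $G$, the double coset formula \cite[1.5.6]{nsw} reads
  \[
  \res_U \cores(\chi_a R) = \sum_{g \in U\backslash G/G_L} \cores_{U \cap G_L}^{U}\bigl(\sigma \mapsto \chi_a(g^{-1}\sigma g)\, gR\bigr).
  \]
  If $U = G_w$, then $g^{-1}(U \cap G_L)g$ is a decomposition group of $L$ at a place above $w$, and the term indexed by $g$ vanishes when $a$ is an $n$th power at that place. If $U = \sI_w$ with $w \notin \Sigma$, it is an inertia group, and the term vanishes when $a$ is a unit at that place. So (1) follows from A2, and (2) from A1.

  For $w = v$ we have $U \subset G_L$. The sum then runs over $\Gal(L/K)$, and the place attached to $g$ is $g^{-1}\fp$, which equals $\fp$ only for $g = 1$. By A1 and A3, it follows that $\xi = \chi_\pi S$ on $\sI_v$ and $\eta = \chi_u T$ on $G_v$. The extension $L_\fp(\pi^{1/n})/L_\fp$ is totally ramified of degree $n$. The extension $L_\fp(u^{1/n})/L_\fp$ is unramified of degree $n$, because $u$ is a primitive root in a residue field containing $n$ distinct $n$th roots of unity. This gives (3).
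\end{proof}

\subsection{End of proof}

We first apply both bounds to $\xi$ alone. By Lemma~\ref{lem:local} and the case $\ell = 1$ of Proposition~\ref{prop:upper}, the index of $X_\xi$ divides $n$. By Proposition~\ref{prop:lower}, the group $\xi(G_v)$ therefore has at most $n$ elements. It contains $\langle S\rangle$, so
\begin{equation}\label{eq:cyclic}
  \xi(G_v) = \langle S\rangle.
\end{equation}

Now let $\theta = \xi + \eta$ and $X = X_\theta$. By Lemma~\ref{lem:local}(3), $\theta(\sI_v) = \langle S\rangle$. By~\eqref{eq:cyclic}, $\theta$ and $\eta$ agree on $G_v$ modulo $\langle S\rangle$. Hence
\[
\theta(G_v) = \langle S\rangle \oplus \langle T\rangle,
\]
a group of exponent $n$ and order $n\ell$. Proposition~\ref{prop:lower} gives $n \mid P(X)$ and $n\ell \mid I(X)$.

Conversely, $P(X) \mid n$ because the class of $n(O)$ is invariant. The class $\theta$ is trivial on $G_w$ for $w \in \Sigma$, and $\ell\theta = \ell\xi$ is trivial on $\sI_w$ for $w \notin \Sigma \cup \{v\}$. So Proposition~\ref{prop:upper} gives $I(X) \mid n\ell$. Thus $X$ has period $n$ and index $n\ell$, and Theorem~\ref{thm:main} is proved. \qed

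\section{Final remarks}
\label{sec:final}

Although Proposition~\ref{prop:lower} is proved by reduction at $v$, it is not a bound on the index over $K_v$, which equals the local period~\cite{lichtenbaum1969}. The global input is that $ns$ lies in $E(K)$, and not merely in $E(K_v)$.

For $n > 1$ the construction gives infinitely many nonisomorphic curves. Indeed, $X$ has points at every place of $\Sigma$. It has no point over $K_v$, since the reduction of such a point would be fixed by translation by $S$. So we may add $v$ to $\Sigma$ and repeat.

The proof also works over a global function field of characteristic not dividing $n$, where F1--F4 remain valid. Two changes are needed. First, take $\Kb$ to be a separable closure, and use Bertini's theorem to move divisors so that they are supported on separable points. Second, take $\Sigma$ nonempty, and in Lemma~\ref{lem:prime} replace the ray class field by the class field of $L^\times V$. Here $V$ is the group of id\`eles which are $n$th powers above $\Sigma$ and units elsewhere, so that $L^\times V$ is open of finite index. The resulting $\pi$ satisfies A2 and has divisor $\fp$ away from $\Sigma$, which is all that Lemma~\ref{lem:local} uses.

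\end{document}
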